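\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\Leb}{\mathcal L}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of the Jacobian determinant inequality]{A short proof of the Jacobian determinant inequality on corank 1 Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
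We give a short proof of the Jacobian determinant inequality of Balogh, Krist\'aly and Sipos for optimal mass transportation on corank 1 Carnot groups, abnormal geodesics included. Instead of differentiating the transport map, we recover both ends of a transport geodesic from its intermediate point, by means of a $C^{1,1}$ function inserted between two families of squared distance functions. The inequality then follows from the chain rule, Minkowski's determinant inequality and the area formula. The same argument shows that the interpolant measure is absolutely continuous and that the distortion coefficients are finite almost everywhere.
\end{abstract}

\maketitle

\section{Introduction}

Consider an $n$-dimensional geodesic metric measure space in which an absolutely continuous probability measure $\mu_0$ is carried to another one, $\mu_1$, by an optimal transport map $\psi$. Let $\psi_s(x)$ be the position at time $s\in(0,1)$ of the mass that starts at $x$. A Jacobian determinant inequality is an estimate
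$$
\Jac(\psi_s)^{\frac1n}\ge \tau_{1-s}+\tau_s\Jac(\psi)^{\frac1n},
$$
whose weights depend only on the geodesic followed by the mass. In $\R^n$ it holds with $\tau_s=s$, see McCann \cite{McC}. The Riemannian version is due to Cordero-Erausquin, McCann and Schmuckenschl\"ager \cite{CMS}, and underlies the curvature-dimension condition of Lott, Sturm and Villani, see \cite{Vil}.

That condition fails on Heisenberg groups, as shown by Juillet \cite{Jui}. Balogh, Krist\'aly and Sipos nevertheless obtained the inequality, with new weights, first on Heisenberg groups \cite{BKS18} and then on all corank 1 Carnot groups \cite{BKS19}, where abnormal geodesics may carry mass. Barilari and Rizzi \cite{BR} used Jacobi fields to treat ideal sub-Riemannian manifolds, that is, complete ones without non-trivial abnormal minimizers. Sub-Finslerian and linear quadratic counterparts appear in \cite{Lin,RS}. The aim of this paper is a short proof of the main theorem of \cite{BKS19} in its full generality.

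To state it, let $n=k+1$ and write the points of $\R^n$ as $x=(\hat x,x_n)\in\R^k\times\R$. A corank 1 Carnot group is $G=\R^n$ with the operation and the left-invariant orthonormal horizontal frame
$$
x\circ y=\big(\hat x+\hat y,\ x_n+y_n-\tfrac12\langle\A\hat x,\hat y\rangle\big),\qquad
X_i=\partial_i-\tfrac12(\A\hat x)_i\,\partial_n,\quad i=1,\dots,k.
$$
Here $\A={\rm diag}(0_m,\alpha_1J,\dots,\alpha_dJ)$, where $m=k-2d\ge0$, $0<\alpha_1\le\dots\le\alpha_d$ and $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. We denote by $e=0$ the neutral element, by $d_{CC}$ the Carnot-Carath\'eodory metric, and by $c=d_{CC}^2/2$ the cost.

A covector $p=(\hat p,p_n)\in T_e^*G$ is split as $\hat p=(p^0,p^1,\dots,p^d)\in\R^m\times(\R^2)^d$. Put
$$
\D=\Big\{p:\ \A\hat p\ne0,\ |p_n|<\frac{2\pi}{\alpha_d}\Big\},\qquad\text{so that}\qquad\overline\D=\Big\{p:\ |p_n|\le\frac{2\pi}{\alpha_d}\Big\}.
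$$
For $0<s\le1$, let $\mathsf d_1(t,s)=\frac1s\sin\frac{ts}2$, $\mathsf d_2(t,s)=\frac1s\big(\sin\frac{ts}2-\frac{ts}2\cos\frac{ts}2\big)$ and
$$
S_s(p)=\sum_{i=1}^d\|p^i\|^2\,\mathsf d_1(\alpha_ip_n,s)\,\mathsf d_2(\alpha_ip_n,s)\prod_{j\ne i}\mathsf d_1^2(\alpha_jp_n,s).
$$
For $s\in(0,1)$, the \emph{distortion coefficient} $\tau_s=\tau_s^{k,\alpha}$ of \cite{BKS19} is given on $\overline\D$ by
$$
\tau_s(p)=\begin{cases}
s\,\big(S_s(p)/S_1(p)\big)^{\frac1{k+1}}&\text{if } p\in\D,\ p_n\ne0;\\
s^{\frac{k+3}{k+1}}&\text{if } p\in\D,\ p_n=0;\\
+\infty&\text{if } \A\hat p\ne0,\ |p_n|=2\pi/\alpha_d;\\
s&\text{if } \A\hat p=0.
\end{cases}
$$

Let $\mu_0=\rho_0\Leb^n$ and $\mu_1=\rho_1\Leb^n$ be compactly supported probability measures on $G$. By Figalli and Rifford \cite[Theorem 3.2 and Proposition 4.2]{FR}, the optimal plan for the cost $c$ is unique and is induced by a map $\psi$. Moreover, $\mu_0$-a.e.\ $x$ is joined to $\psi(x)$ by a unique minimizing geodesic $t\mapsto\psi_t(x)$, $t\in[0,1]$. Let $\mu_s=(\psi_s)_\#\mu_0$. As in \cite{BKS19}, Jacobian determinants are understood as densities, through the Monge-Amp\`ere equations
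\begin{equation}\label{MA}
\rho_0(x)=\rho_s(\psi_s(x))\Jac(\psi_s)(x),\qquad\rho_0(x)=\rho_1(\psi(x))\Jac(\psi)(x),
\end{equation}
where $\rho_s$ is the density of $\mu_s$. They are the usual determinants almost everywhere that the maps are differentiable, see Remark \ref{rem}.

\begin{theorem}\label{main}{\bf(Jacobian determinant inequality on Carnot groups \cite{BKS19})}
Let $G$, $\mu_0$, $\mu_1$ and $\psi$ be as above, and let $s\in(0,1)$. Then $\mu_s$ is absolutely continuous w.r.t.\ $\Leb^{k+1}$, and
\begin{equation}\label{ineq}
\big(\Jac(\psi_s)(x)\big)^{\frac1{k+1}}\ge\tau_{1-s}^{k,\alpha}(\theta_x)+\tau_s^{k,\alpha}(\theta_x)\big(\Jac(\psi)(x)\big)^{\frac1{k+1}}\quad\text{for $\mu_0$-a.e. }x\in G,
\end{equation}
where $\theta_x\in\overline\D$ satisfies $\exp_e(\theta_x)=x^{-1}\circ\psi(x)$. In particular, both coefficients are finite $\mu_0$-a.e.
\end{theorem}

The proof in \cite{BKS19}, like those in \cite{CMS,BR}, differentiates the transport at its starting point. It relies on the semiconcavity of the squared distance for fat distributions, on Aleksandrov's theorem, on excluding the cut locus beforehand, and on an identity for the differential of the exponential map along reversed geodesics. The absolute continuity of $\mu_s$ is imported from Cavalletti and Mondino \cite{CM}, by way of the measure contraction property of Rizzi \cite{Rizzi}.

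None of these steps is needed if one works at the intermediate point $z=\psi_s(x)$. On a strictly normal geodesic from $x$ to $y=\psi(x)$, the functions $c(x,\cdot)$ and $c(y,\cdot)$ are smooth near $z$, even when $y$ lies in the cut locus of $x$. Suitably normalized, they touch a $C^{1,1}$ function $u$ at $z$ from above and from below, and the Hamiltonian flow issued from $\nabla u$ recovers $x$ and $y$ as Lipschitz functions of $z$. The Hessian of $u$ cuts the gap between the other two Hessians into two positive semidefinite matrices, and \eqref{ineq} is Minkowski's inequality for this pair. Beyond the existence of $\psi$, which the statement presupposes, we use only the explicit description of geodesics, Kantorovich duality and textbook real analysis.

Several ingredients have a history. The combination of the chain rule with Minkowski's inequality comes from \cite{McC,CMS}. The Lipschitz dependence of a minimizing curve on its intermediate point goes back to Mather. It was applied to optimal transportation, through pairs of touching potentials, by Bernard and Buffoni \cite{BB} and Fathi and Figalli \cite{FF}, and it gives the absolute continuity result of \cite{FR}. The insertion lemma is due to Ilmanen \cite{Ilm}, and its proof by convex envelopes to Fathi and Zavidovique \cite{FZ}, after Kirchheim and Kristensen \cite{KK}. The slicing of the abnormal part of the transport is taken from \cite{BKS19}. What we add is Proposition \ref{key}, by which the same touching configuration also yields the sharp Jacobian inequality.

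Section \ref{prelim} collects the tools, Section \ref{proof} contains the proof of Theorem \ref{main}, and Section \ref{apps} recalls how the theorem is applied.

\section{Preliminaries}\label{prelim}

From now on $s\in(0,1)$ is fixed. Gradients $\nabla$, Hessians $\nabla^2$ and balls are Euclidean, and we set $1/\infty=0$ and $\infty\cdot0=0$. We shall use Minkowski's inequality
\begin{equation}\label{Mink}
(\det M_0)^{\frac1n}+(\det M_1)^{\frac1n}\le\big(\det(M_0+M_1)\big)^{\frac1n}
\end{equation}
for symmetric $n\times n$ matrices $M_0,M_1\ge0$, and the area formula \cite[Chapter 3]{EG} in the form
\begin{equation}\label{area}
\int_{T(F)}\rho\,\dd\Leb^N\le\int_F(\rho\circ T)\,|\det DT|\,\dd\Leb^N,
\end{equation}
for $T:\R^N\to\R^N$ locally Lipschitz, and $F\subset\R^N$ and $\rho\ge0$ Borel.

\subsection{Geodesics, exponential map and its Jacobian}
Geodesics are parametrized on $[0,1]$ with constant speed. A horizontal curve $\gamma:[0,1]\to G$ from $x$ to $y$ has energy $\frac12\int_0^1\|\dot\gamma\|^2\ge c(x,y)$, with equality exactly for minimizing geodesics. Concatenating two geodesics, we get
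\begin{equation}\label{triangle}
c(x,y)\le\frac{c(x,z)}s+\frac{c(z,y)}{1-s}\qquad\text{for all }x,y,z\in G,
\end{equation}
with equality if $z$ is the point at time $s$ of a minimizing geodesic from $x$ to $y$.

Let $H(z,q)=\frac12\sum_{i=1}^k\langle q,X_i(z)\rangle^2$. We write $\Phi_t(z,q)\in G$ for the position at time $t\in\R$ of the solution of Hamilton's equations starting at $(z,q)\in\R^n\times\R^n$. This map is smooth, and $\Phi_t(z,\lambda q)=\Phi_{\lambda t}(z,q)$ for all $\lambda\in\R$. Set $\exp_e(p)=\Phi_1(e,p)$ and $\exp_x(p)=x\circ\exp_e(p)$. Left translations are isometries with Jacobian determinant $1$. The following description is contained in \cite[Section 3, Lemmas 14--16 and their proofs]{Rizzi}.

\begin{proposition}[Rizzi]\label{geod}
Let $x\in G$.
\begin{itemize}
\item[(i)] The solution of Hamilton's equations that starts at $x$ with covector components $p$ in the frame $X_1,\dots,X_k,\partial_n$ has components $(e^{-tp_n\A}\hat p,\,p_n)$ at time $t$. It projects to the real-analytic curve $t\mapsto\exp_x(tp)$, which has speed $\|\hat p\|$.
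\item[(ii)] The minimizing geodesics from $x$ are the curves $t\mapsto\exp_x(tp)$ with $p\in\overline\D$. If $\A\hat p=0$, this curve is the segment $t\mapsto x+t(p^0,0)$, which is constant or abnormal and is the only minimizer between its endpoints. Otherwise the curve is strictly normal.
\item[(iii)] The map $\exp_e$ is a diffeomorphism of $\D$ onto an open set. Its Jacobian determinant $\mathcal J(p)$ equals $4^d(\alpha_1\cdots\alpha_d)^{-2}p_n^{-2d-2}S_1(p)$ if $p_n\ne0$, and $\frac1{12}\sum_{i=1}^d\alpha_i^2\|p^i\|^2$ if $p_n=0$.
\end{itemize}
\end{proposition}

By (ii) and (iii), $c$ is smooth on the open set $\Omega=\{(x,z):x^{-1}\circ z\in\exp_e(\D)\}$. Since $S_1(sp)=s^{2d+2}S_s(p)$, and $S_1(p)=0$ when $|p_n|=2\pi/\alpha_d$, the first three cases in the definition of $\tau_s$ amount to
\begin{equation}\label{tau}
\frac1{\tau_s(p)^n}=\frac{\mathcal J(p)}{s^n\mathcal J(sp)},\qquad p\in\overline\D,\ \A\hat p\ne0.
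\end{equation}
If $y=\exp_x(p)$, then (i) gives $\exp_x(tp)=\exp_y((1-t)p^-)$, where $p^-=-(e^{-p_n\A}\hat p,\,p_n)$. Passing from $p$ to $p^-$ preserves $|p_n|$ and every $\|p^i\|$. Hence it preserves $\D$, $\overline\D$ and the distortion coefficients.

We also need the classical Gauss lemma, whose proof we include.

\begin{lemma}\label{Gauss}
If $r>0$, $rp\in\D$ and $z=\exp_x(rp)$, then for all $t\in\R$,
$$
\Phi_t\big(z,\tfrac1r\nabla c(x,\cdot)(z)\big)=\exp_x((r+t)p).
$$
\end{lemma}

\begin{proof}
Let $(\gamma(t),q(t))$ be the solution in Proposition \ref{geod}(i), and let $\delta$ denote the derivative w.r.t.\ $p$ in an arbitrary direction. As $\langle q,\dot\gamma\rangle=2H$, Hamilton's equations give
$$
\frac{\dd}{\dd t}\langle q,\delta\gamma\rangle=-\langle\partial_zH,\delta\gamma\rangle+\delta(2H)-\langle\delta q,\partial_qH\rangle=\delta H.
$$
Since $H$ is constant in $t$ and $\delta\gamma(0)=0$, we get $\langle q(r),\delta\gamma(r)\rangle=r\,\delta H$. On the other hand, $c(x,\gamma(r))=r^2H$, and $\delta\gamma(r)$ can be any vector by Proposition \ref{geod}(iii). Thus $\nabla c(x,\cdot)(z)=r\,q(r)$, and the claim is the group property of the flow.
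\end{proof}

\subsection{Insertion of a \texorpdfstring{$C^{1,1}$}{C1,1} function}
The next statement is a form of Ilmanen's lemma \cite{Ilm,FZ}.

\begin{lemma}\label{insert}
Let $\mathcal F,\mathcal G\subset C^2(\R^N)$ be nonempty families of functions whose Hessians lie between $-CI$ and $CI$. Assume that $g\le f$ for all $f\in\mathcal F$ and $g\in\mathcal G$. Then there is a function $u$, determined by $\mathcal F$ and $C$, such that $\nabla u$ is Lipschitz and
$$
g\le u\le f\qquad\text{for all }f\in\mathcal F,\ g\in\mathcal G.
$$
If each member of $\mathcal F$ changes by at most $\varepsilon$ in the uniform norm, then so does $u$.
\end{lemma}

\begin{proof}
Put $P(z)=\frac C2\|z\|^2$ and
$$
U(z)=\inf\sum_i\lambda_i\,(f_i+P)(z_i),
$$
where the infimum runs over all finite convex combinations $z=\sum_i\lambda_iz_i$ and all $f_i\in\mathcal F$. Then $U$ is convex and $U\le f+P$ for $f\in\mathcal F$. For $g\in\mathcal G$ we have $U\ge g+P$, because $g+P$ is convex. Moving all the $z_i$ by $\pm v$ and using $\nabla^2(f_i+P)\le2CI$, we obtain
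$$
U(z+v)+U(z-v)\le2U(z)+2C\|v\|^2.
$$
Thus the mollifications of $U$ have Hessians between $0$ and $2CI$, so $\nabla U$ is Lipschitz. Take $u=U-P$. The last assertion is clear from the formula for $U$.
\end{proof}

By Rademacher's theorem applied to $\nabla u$, the function $u$ is twice differentiable a.e.

\subsection{The Jacobians at an intermediate point}
To a $C^1$ function $h$ we associate the maps
$$
T_0^h(w)=\Phi_{-s}(w,\nabla h(w)),\qquad T_1^h(w)=\Phi_{1-s}(w,\nabla h(w)).
$$

\begin{proposition}\label{key}
Let $p\in\overline\D$ with $\A\hat p\ne0$, and let $z=\exp_x(sp)$, $y=\exp_x(p)$,
$$
f=\frac{c(x,\cdot)}s+{\rm const},\qquad g=-\frac{c(y,\cdot)}{1-s}+{\rm const}.
$$
Let $u$ be a $C^1$ function with $g\le u\le f$ near $z$ and $g(z)=f(z)$. Then $T_0^u(z)=x$ and $T_1^u(z)=y$. If $u$ is twice differentiable at $z$, then
\begin{equation}\label{pointwise}
\tau_{1-s}(p)\,|\det DT_0^u(z)|^{\frac1n}+\tau_s(p)\,|\det DT_1^u(z)|^{\frac1n}\le1.
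\end{equation}
\end{proposition}

\begin{proof}
Both $sp$ and $(1-s)p^-$ belong to $\D$, so $f$ and $g$ are smooth near $z$. We apply Lemma \ref{Gauss} from $x$ with $r=s$, and from $y$ with $r=1-s$. It shows that $T_0^f\equiv x$ and $T_1^g\equiv y$ near $z$, and that
$$
T_1^f\big(\exp_x(sp')\big)=\exp_x(p'),\qquad T_0^g\big(\exp_y((1-s)p'')\big)=\exp_y(p'')
$$
for $p'$ near $p$ and $p''$ near $p^-$. By \eqref{tau},
\begin{equation}\label{dilation}
|\det DT_0^g(z)|=\tau_{1-s}(p)^{-n},\qquad|\det DT_1^f(z)|=\tau_s(p)^{-n}.
\end{equation}
The functions $g\le u\le f$ touch at $z$, so they have the same gradient $q$ there. Hence $T_0^u(z)=T_0^f(z)=x$ and $T_1^u(z)=T_1^g(z)=y$.

If $u$ is twice differentiable at $z$, the symmetric matrices
$$
M_0=\nabla^2(f-u)(z),\qquad M_1=\nabla^2(u-g)(z)
$$
are positive semidefinite. Put $Q_0=\partial_q\Phi_{-s}(z,q)$ and $Q_1=\partial_q\Phi_{1-s}(z,q)$. By the chain rule, $DT_i^h-DT_i^{h'}=Q_i\nabla^2(h-h')$ at $z$ for $h,h'\in\{f,u,g\}$. Since $DT_0^f=DT_1^g=0$, we have at $z$
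\begin{align*}
DT_0^u&=-Q_0M_0,&DT_0^g&=-Q_0(M_0+M_1),\\
DT_1^u&=Q_1M_1,&DT_1^f&=Q_1(M_0+M_1).
\end{align*}
By \eqref{Mink}, we can write $\det M_i=a_i^n\det(M_0+M_1)$ with $a_i\ge0$ and $a_0+a_1\le1$; if $M_0+M_1$ is singular, we take $a_0=a_1=0$. Then \eqref{dilation} gives
$$
|\det DT_0^u(z)|^{\frac1n}=\frac{a_0}{\tau_{1-s}(p)},\qquad|\det DT_1^u(z)|^{\frac1n}=\frac{a_1}{\tau_s(p)},
$$
and \eqref{pointwise} follows.
\end{proof}

\subsection{Optimal mass transportation}
Kantorovich duality \cite[Theorem 5.10]{Vil} provides continuous functions $\varphi:G\to\R$ and $\varphi^c:\supp\mu_1\to\R$ such that $\varphi(x)+\varphi^c(y)\le c(x,y)$ for all $x\in G$ and $y\in\supp\mu_1$, with equality at $y=\psi(x)$ for $\mu_0$-a.e.\ $x$. We fix Borel versions of $\rho_0,\rho_1,\psi,\psi_s$. We also fix a Borel set $\Sigma\subset\supp\mu_0$ of full $\mu_0$-measure on which $\psi(x)\in\supp\mu_1$, the above equality holds, and $\psi_t(x)=\exp_x(t\theta_x)$. Define
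$$
f_x=\frac{c(x,\cdot)}s-\varphi(x),\qquad g_y=\varphi^c(y)-\frac{c(y,\cdot)}{1-s}.
$$
By \eqref{triangle},
\begin{equation}\label{touch}
g_y\le f_x\ \text{ on }G\quad(x\in G,\ y\in\supp\mu_1),\qquad g_{\psi(x)}=f_x\ \text{ at }\psi_s(x)\quad(x\in\Sigma).
\end{equation}
This gives the usual non-crossing property of transport geodesics.

\begin{lemma}\label{inj}
The map $\psi_s$ is injective on $\Sigma$.
\end{lemma}

\begin{proof}
Let $x,x'\in\Sigma$ and $\psi_s(x)=\psi_s(x')=z$. Write $y=\psi(x)$ and $y'=\psi(x')$. By \eqref{touch}, at $z$ we have $f_x=g_y\le f_{x'}=g_{y'}\le f_x$. Thus $f_x(z)=g_{y'}(z)$, that is,
$$
\frac{c(x,z)}s+\frac{c(z,y')}{1-s}=\varphi(x)+\varphi^c(y')\le c(x,y').
$$
The left side is the energy of the curve equal to $\psi_t(x)$ for $t\le s$ and to $\psi_t(x')$ for $t\ge s$. This curve is therefore a minimizing geodesic. All minimizing geodesics are real-analytic, so it coincides with $t\mapsto\psi_t(x')$ on $[0,1]$. At $t=0$ we get $x=x'$.
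\end{proof}

We may thus define maps $\sigma_0,\sigma_1$ on $\psi_s(\Sigma)$ by
$$
\sigma_0(\psi_s(x))=x,\qquad\sigma_1(\psi_s(x))=\psi(x),\qquad x\in\Sigma.
$$
By the Lusin-Souslin theorem, $\psi_s$ maps Borel subsets of $\Sigma$ to Borel sets, so $\sigma_0$ and $\sigma_1$ are Borel. For a Borel set $F\subset\psi_s(\Sigma)$, the sets $\sigma_i(F)$ are analytic, hence measurable, and
\begin{equation}\label{mass}
\mu_s(F)=\mu_0(\sigma_0(F))\le\mu_1(\sigma_1(F)).
\end{equation}

\section{Proof of the Jacobian determinant inequality (Theorem \ref{main})}\label{proof}

We prove the following claim, first for the static and abnormal part of the transport and then for the strictly normal part. The theorem is deduced from it in \S\ref{end}.

\begin{claim}\label{claim}
The set $\Sigma$ is a countable union of Borel sets $E$ with the following property. On $K=\psi_s(E)$ there are Borel functions $j_0,j_1:K\to[0,\infty)$ such that
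\begin{itemize}
\item[(a)] $\displaystyle\mu_i(\sigma_i(F))\le\int_F(\rho_i\circ\sigma_i)\,j_i\,\dd\Leb^n$ for $i=0,1$ and every Borel set $F\subset K$;
\item[(b)] $\tau_{1-s}(\theta_x)\,j_0(z)^{\frac1n}+\tau_s(\theta_x)\,j_1(z)^{\frac1n}\le1$ for $\Leb^n$-a.e.\ $z\in K$, where $x=\sigma_0(z)$.
\end{itemize}
\end{claim}

\subsection{Static points and abnormal geodesics}
Write the points of $G$ as $(\xi,w)\in\R^m\times\R^{n-m}$, and consider the slices $G_w=\R^m\times\{w\}$. Let $E_0$ be the Borel set of those $x\in\Sigma$ for which $x$ and $\psi(x)$ lie in the same slice. By Proposition \ref{geod}(ii), $d_{CC}$ is Euclidean on each slice, and $E_0=\{x\in\Sigma:\A\hat\theta_x=0\}$. The coefficients in (b) are therefore $1-s$ and $s$ on $E_0$. We verify (a) and (b) for $E=E_0$. If $m=0$, then $\sigma_0=\sigma_1={\rm id}$ on $K$ and we take $j_0=j_1=1$. So assume $m\ge1$.

Choose $R$ with $\supp\mu_0\subset\{\|\xi\|\le R\}$, and let $W$ be the compact set of those $w$ for which $G_w$ meets $\supp\mu_1$. For $w\in W$ we apply Lemma \ref{insert}, with $C=\frac1{s(1-s)}$, to the restrictions to $G_w$ of
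$$
f_{(\xi,w)},\quad\|\xi\|\le R,\qquad\text{and}\qquad g_y,\quad y\in G_w\cap\supp\mu_1.
$$
These are paraboloids with Hessians $\frac1sI$ and $-\frac1{1-s}I$, and they are ordered by \eqref{touch}. Call the resulting function $u(\cdot,w)$. The paraboloids of the first family depend on $w$ only through the constants $\varphi(\xi,w)$. By the last assertion of Lemma \ref{insert}, $u$ is thus continuous on $\R^m\times W$. In particular, its first and second derivatives in $\xi$ are Borel functions, defined $\Leb^n$-a.e.

Let $x\in E_0$, $z=\psi_s(x)$ and $y=\psi(x)$. On the slice of $x$, the functions $g_y\le u\le f_x$ touch at $z$. Hence
$$
x=z-s\,(\nabla_\xi u(z),0),\qquad y=z+(1-s)\,(\nabla_\xi u(z),0),
$$
and $-\frac1{1-s}I\le M\le\frac1sI$ whenever $M=\nabla_\xi^2u(z)$ exists. At such points we put
$$
j_0(z)=\det(I-sM),\qquad j_1(z)=\det(I+(1-s)M),
$$
and elsewhere $j_0=j_1=0$. On each slice, $\sigma_i$ is the restriction of a Lipschitz map of that slice into itself, whose Jacobian determinant is $j_i$ a.e.\ on $K$. So (a) follows from \eqref{area} on the slices and Fubini's theorem. Next, complete $I-sM$ and $I+(1-s)M$ by an identity block to $n\times n$ matrices $N_0,N_1\ge0$. Then $(1-s)N_0+sN_1=I$, and \eqref{Mink} gives (b).

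\subsection{Strictly normal geodesics}
If $x\in\Sigma\setminus E_0$, then $s\theta_x$ and $(1-s)\theta_x^-$ lie in $\D$. Hence $(x,\psi_s(x))$ and $(\psi(x),\psi_s(x))$ lie in the open set $\Omega$. Consequently, $\Sigma\setminus E_0$ is the union of the countably many nonempty sets of the form
$$
E=\{x\in\Sigma\setminus E_0:\ x\in B_0,\ \psi_s(x)\in B,\ \psi(x)\in B_1\},
$$
where $B_0,B,B_1$ are open balls with rational centers and radii such that $(\overline{B_0}\cup\overline{B_1})\times\overline{2B}\subset\Omega$. Here $2B$ is the concentric ball of twice the radius.

Fix such a set $E$, and a smooth function $\chi\ge0$ that equals $1$ on $B$ and has compact support in $2B$. The cost $c$ is smooth on $\Omega$, and $\varphi,\varphi^c$ are bounded on the supports of $\mu_0,\mu_1$. By compactness, the families
$$
\mathcal F=\{\chi f_x:x\in E\},\qquad\mathcal G=\{\chi g_{\psi(x)}:x\in E\}
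$$
consist of smooth functions on $\R^n$ with uniformly bounded Hessians. They are ordered by \eqref{touch}, so Lemma \ref{insert} inserts a function $u$ between them. The maps $T_0^u$ and $T_1^u$ are locally Lipschitz on $\R^n$.

By \eqref{touch}, Proposition \ref{key} applies at every point $z=\psi_s(x)$ of $K\subset B$, with $p=\theta_x$, $f=f_x$ and $g=g_{\psi(x)}$. It gives $\sigma_i=T_i^u$ on $K$. Put $j_i=|\det DT_i^u|$ where $u$ is twice differentiable, and $j_i=0$ elsewhere. Then (a) is \eqref{area} and (b) is \eqref{pointwise}. This proves Claim \ref{claim}.

\subsection{Proof of Theorem \ref{main} concluded}\label{end}
By \eqref{mass} and (a), the restriction of $\mu_s$ to each set $K$ of Claim \ref{claim} is absolutely continuous. These countably many sets cover $\psi_s(\Sigma)$, which has full $\mu_s$-measure. Hence $\mu_s=\rho_s\Leb^n$, and \eqref{mass} and (a) now say that
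$$
\rho_s\le(\rho_0\circ\sigma_0)\,j_0\qquad\text{and}\qquad\rho_s\le(\rho_1\circ\sigma_1)\,j_1\qquad\text{$\Leb^n$-a.e.\ on }K.
$$
Since $\mu_s$ is absolutely continuous, these inequalities and (b) hold at $z=\psi_s(x)$ for $\mu_0$-a.e.\ $x\in E$. Moreover, $\rho_0(x)$, $\rho_s(z)$ and $\rho_1(\psi(x))$ are positive and finite for $\mu_0$-a.e.\ $x$. In the notation \eqref{MA}, we obtain
$$
j_0(z)\ge\frac1{\Jac(\psi_s)(x)}>0,\qquad j_1(z)\ge\frac{\Jac(\psi)(x)}{\Jac(\psi_s)(x)}>0.
$$
Thus (b) forces both coefficients to be finite. Inserting the two bounds into (b) and multiplying by $(\Jac(\psi_s)(x))^{1/n}$ gives \eqref{ineq}. \hfill$\square$

\begin{remark}\label{rem}
The definition \eqref{MA} agrees with the other usual meanings of the Jacobian determinant. Each map $T\in\{\psi_s,\psi\}$ is injective on a set of full $\mu_0$-measure. For $\psi_s$ this is Lemma \ref{inj}. For $\psi$ it holds because the unique optimal plan is also induced by a map from $\mu_1$ to $\mu_0$. After shrinking this set so that the densities in \eqref{MA} are positive and finite, we get
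$$
\Leb^n(T(E))=\int_E\Jac(T)\,\dd\Leb^n
$$
for all its Borel subsets $E$. So $\Jac(T)$ is the volume derivative of $T$. By the area formula, it equals $|\det DT|$ at $\mu_0$-a.e.\ point where $T$ is differentiable.
\end{remark}

\section{Applications}\label{apps}

In terms of densities, Theorem \ref{main} states that for $\mu_0$-a.e.\ $x$,
\begin{equation}\label{density}
\rho_s(\psi_s(x))^{-\frac1n}\ge\tau_{1-s}(\theta_x)\,\rho_0(x)^{-\frac1n}+\tau_s(\theta_x)\,\rho_1(\psi(x))^{-\frac1n}.
\end{equation}
This is the form from which the entropy, Brunn-Minkowski and Borell-Brascamp-Lieb inequalities are derived in \cite[Section 4]{BKS19}. These results therefore no longer depend on knowing the measure contraction property in advance. As an illustration, we recall the simplest case.

For compact sets $A_0,A_1\subset G$, let $Z_s(A_0,A_1)$ be the set of points at time $s$ of minimizing geodesics from $A_0$ to $A_1$. For $r\in(0,1)$, put $\tau_r(A_0,A_1)=\inf\{\tau_r(p):p\in\overline\D,\ \exp_e(p)\in A_0^{-1}\circ A_1\}$.

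\begin{corollary}{\bf(Brunn-Minkowski inequality \cite{BKS19})}
If $A_0,A_1\subset G$ are compact sets of positive measure, then
$$
\Leb^n(Z_s(A_0,A_1))^{\frac1n}\ge\tau_{1-s}(A_0,A_1)\,\Leb^n(A_0)^{\frac1n}+\tau_s(A_0,A_1)\,\Leb^n(A_1)^{\frac1n}.
$$
\end{corollary}

\begin{proof}
Denote the right side by $\kappa$, and let $\mu_i$ be the normalized Lebesgue measure on $A_i$. By \eqref{density}, $\kappa^n\rho_s\le1$ a.e. Integrating over $Z_s(A_0,A_1)$, which has full $\mu_s$-measure, we get $\kappa^n\le\Leb^n(Z_s(A_0,A_1))$.
\end{proof}

\end{document}
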